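\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\ceiling}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\coNP}{co\mathcal{NP}}
\newcommand{\rbf}{\mathit{rbf}}
\newcommand{\WCRT}{\mathit{WCRT}}
\renewenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\par\medskip}

\title{A Note on Exact and Approximate Schedulability Analysis with a Fixed Number of Self-Suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Schedulability Analysis with a Fixed Number of Self-Suspensions}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
This report studies uniprocessor fixed-priority scheduling of sporadic tasks, of which only the lowest-priority task suspends itself. That task has $m$ computation segments. The schedulability test is known to be strongly $\coNP$-hard when $m$ is unbounded, and weakly $\coNP$-hard when $m=2$. We prove that it is strongly $\coNP$-hard for every fixed $m\ge2$, so that a single suspension interval already excludes pseudo-polynomial-time exact tests unless $\mathcal P=\NP$. We also determine the complexity: for every fixed $m\ge2$, the problem is $\coNP$-complete under unary encoding and $\Pi_2^p$-complete under binary encoding. Finally, unless $\mathcal P=\NP$, no pseudo-polynomial-time analysis approximates the worst-case response time within a ratio below $\max\{2,\lceil m/2\rceil\}$. Analyzing each segment separately gives ratio $m$, which is therefore optimal for $m=2$ and optimal up to a factor of two for all $m$.
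\end{abstract}

\section{Introduction and Models}

Let ${\bf T}=\{\tau_1,\ldots,\tau_n\}$ be a set of sporadic tasks on one processor under preemptive fixed-priority (FP) scheduling. The releases of task $\tau_i$ are separated by at least its \emph{period} $T_i$, and each job has to finish within the \emph{relative deadline} $D_i$. Deadlines are \emph{constrained}, i.e., $D_i\le T_i$, throughout this report. They are \emph{implicit} if $D_i=T_i$ for all tasks. We use the setting of Chen~\cite{chen-note}:
\begin{itemize}
\item Tasks $\tau_1,\ldots,\tau_{n-1}$ never suspend. A job of $\tau_i$ executes for at most $C_i$ time units.
\item Task $\tau_n$ has the lowest priority and is described by an array $(C_n^1,S_n^1,C_n^2,\ldots,S_n^{m-1},C_n^m)$. Its $j$-th \emph{computation segment} executes for a positive time of at most $C_n^j$, and its $j$-th \emph{suspension interval} lasts at most $S_n^j$. We write $C_n=\sum_jC_n^j$ and $S_n=\sum_jS_n^j$.
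\end{itemize}
All parameters are positive integers, while release times may be real. The \emph{utilization} is $\sum_{i=1}^nC_i/T_i$. Priorities are \emph{rate-monotonic} (RM) if a shorter period implies a higher priority.

The \emph{schedulability test problem} asks whether all deadlines are met under all valid release patterns. Let $\WCRT_n$ be the supremum of the response time of a job of $\tau_n$ that is released when no earlier job of $\tau_n$ is pending. This value does not depend on $D_n$ or $T_n$. If $\WCRT_n\le T_n$, it is the worst-case response time over all jobs of $\tau_n$. In particular, $\tau_n$ is schedulable if and only if $\WCRT_n\le D_n$. We also define
\[
\rbf(t)=\sum_{i<n}\ceiling{t/T_i}C_i,\qquad R(w)=\min\{t>0: w+\rbf(t)\le t\}.
\]
Thus $R(w)$ is the worst-case response time of a non-suspending lowest-priority job of size $w$.

Without self-suspension, time demand analysis~\cite{LSD} is an exact test that runs in pseudo-polynomial time. Eisenbrand and Rothvo{\ss}~\cite{ER} showed that response times are nevertheless hard to approximate in polynomial time, and Ekberg and Yi~\cite{EY17} showed that the test is weakly $\NP$-complete.

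With one self-suspending task, Nelissen et al.~\cite{nelissen} gave an exponential-time exact analysis for $m=2$, and an upper bound by mixed-integer linear programming (MILP) for general $m$. Chen~\cite{chen-note} showed that this bound can be $\Omega(m)$ times too large. Chen~\cite{chen-note,chen-rtss} and Mohaqeqi, Ekberg and Yi~\cite{MEY} proved that the schedulability test problem is strongly $\coNP$-hard. These results need $m$ to grow with the input. In particular, Theorem~1 of~\cite{chen-note} is stated for two or more suspension intervals, but its reduction uses one segment for each triple of a 3-PARTITION instance. For $m=2$, Mohaqeqi et al.~\cite{MEY} proved weak $\coNP$-hardness, which leaves room for a pseudo-polynomial-time test. To our knowledge, both the existence of such a test for fixed $m$ and the exact complexity class of the problem have remained open. See~\cite{review} for a survey, and~\cite{EB} for second-level completeness results in partitioned scheduling.

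\medskip\noindent{\bf Contribution:} The following results hold for every fixed $m\ge2$. All hardness results use RM priorities and higher-priority tasks that are guaranteed to be schedulable.
\begin{itemize}
\item Section~\ref{sec:strong} proves that the schedulability test problem is strongly $\coNP$-hard, and $\coNP$-complete under unary encoding. This holds for implicit deadlines, and for constrained deadlines with arbitrarily small utilization. Implicit deadlines and small utilization can be imposed together if $m\ge3$. For $m=2$ this combination has a pseudo-polynomial-time test.
\item Section~\ref{sec:binary} proves that the problem is $\Pi_2^p$-complete under binary encoding, even for implicit deadlines and arbitrarily small utilization.
\item Section~\ref{sec:gap} proves that, unless $\mathcal P=\NP$, every pseudo-polynomial-time response time analysis has approximation ratio at least $\max\{2,\ceiling{m/2}\}$.
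\end{itemize}

\section{Worst-Case Release Patterns}

We first describe $\WCRT_n$ by workload inequalities. The underlying observations on worst-case patterns are from~\cite{nelissen,chen-note}. We prove the exact form that we need. For a release pattern, let $W[a,b)$ be the sum of the worst-case execution times of the higher-priority jobs released in $[a,b)$.

\begin{definition}[Plan]
A \emph{plan} consists of $m$ \emph{windows} $[g_j,g_j+\ell_j)$, with $g_1=0$, $\ell_j>0$ and $g_{j+1}=g_j+\ell_j+S_n^j$, and of releases of higher-priority jobs inside the windows. The releases respect the periods and satisfy
\begin{equation}\label{eq:plan}
C_n^j+W[g_j,t)>t-g_j\qquad\mbox{for all $j$ and all }t\in[g_j,g_j+\ell_j).
\end{equation}
The \emph{length} of the plan is $g_m+\ell_m$. Let $N_{i,j}$ be the number of jobs of $\tau_i$ in window $j$. The plan is \emph{canonical} if $\ell_j=C_n^j+\sum_iN_{i,j}C_i$ and these jobs are released at the times $r_{i,j}+kT_i$, $0\le k<N_{i,j}$, where
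\[
r_{i,1}=0,\qquad r_{i,j+1}=\max\{g_{j+1},\ r_{i,j}+N_{i,j}T_i\}.
\]
\end{definition}
A canonical plan is determined by the numbers $N_{i,j}$, and all its release times and window boundaries are integers.

\begin{lemma}\label{lem:plan}
Every plan has length at most $\WCRT_n$. If $\WCRT_n>D>0$, there is a canonical plan of length greater than $D$ in which each $\tau_i$ has at most $\ceiling{D/T_i}$ jobs.
\end{lemma}
\begin{proof}
Any plan can be made canonical without changing the $N_{i,j}$ or reducing its length. Indeed, Eq.~\eqref{eq:plan} gives $\ell_j\le C_n^j+\sum_iN_{i,j}C_i$. We extend each window to this length and shift the later windows together with their releases. We then move each release as early as its window and the previous release of its task allow. Both steps preserve Eq.~\eqref{eq:plan} and respect the periods.

Now execute a canonical plan with worst-case execution and suspension times. Suppose that segment $j$ arrives at $g_j$ and no earlier work is pending. By Eq.~\eqref{eq:plan}, it cannot finish inside its window. The total work of the window is $\ell_j$, so all of it is finished exactly at $g_j+\ell_j$. By induction, the response time equals the length of the plan. This proves the first claim.

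Conversely, take a job of $\tau_n$ that is unfinished $D$ time units after its release, and delete all higher-priority releases from that moment on. Let $a_j$ and $f_j$ be the arrival and finishing times of segment $j$. Let $g_j\le a_j$ be the latest time at which all higher-priority jobs released strictly earlier are finished. Then $f_{j-1}\le g_j\le f_{j-1}+S_n^{j-1}$ for $j\ge2$. In $[g_j,f_j)$ the processor is busy with segment $j$ and with jobs released in this interval, so Eq.~\eqref{eq:plan} holds there. Discarding all other releases and moving these windows apart gives a plan of length greater than $D$.

Make this plan canonical and apply the previous paragraph once more to its schedule. All remaining jobs were released in $[0,D)$, which gives the bound on their number.
\end{proof}

\begin{property}\label{prop:split}
Every plan has $\ell_j\le R(C_n^j)$, and
\[
S_n+\max_jR(C_n^j)\le \WCRT_n\le S_n+\sum_jR(C_n^j).
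\]
\end{property}
\begin{proof}
The inequality in Eq.~\eqref{eq:plan} fails at $t=g_j+R(C_n^j)$. For the lower bound, release all higher-priority tasks periodically from $g_j$, in window $j$ only.
\end{proof}

\begin{property}\label{prop:pad}
Appending a suspension interval $S\ge\max_{i<n}T_i$ and a segment $C$ to $\tau_n$ increases $\WCRT_n$ by exactly $S+R(C)$.
\end{property}
\begin{proof}
The new window has length at most $R(C)$. This length can be attained after any plan, because every task may release a job at the start of the new window.
\end{proof}

\begin{lemma}\label{lem:member}
The schedulability test problem is in $\Pi_2^p$. Under unary encoding it is in $\coNP$. Both statements allow $m$ to be part of the input.
\end{lemma}
\begin{proof}
Time demand analysis shows that schedulability of $\tau_1,\ldots,\tau_{n-1}$ is in $\NP$, and in $\mathcal P$ under unary encoding. Task $\tau_n$ is unschedulable if and only if there are integers $0\le N_{i,j}\le D_n$ whose canonical values $g_j,\ell_j,r_{i,j}$ satisfy $g_m+\ell_m>D_n$ and
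\[
C_n^j+\sum_iC_i\min\Bigl\{N_{i,j},\max\bigl\{0,\ceiling{(t-r_{i,j})/T_i}\bigr\}\Bigr\}\ge t-g_j+1
\]
for all $j$ and all integers $t\in[g_j,g_j+\ell_j)$. Indeed, the inequality at $t=g_j+\ell_j-1$ places all the counted releases inside the window, and the inequality at $t$ gives Eq.~\eqref{eq:plan} on $[t,t+1)$. So the equivalence follows from Lemma~\ref{lem:plan}. This is a $\Sigma_2^p$ condition. Under unary encoding, only polynomially many $t$ have to be checked.
\end{proof}

\section{Computational Complexity in the Strong Sense}\label{sec:strong}

We reduce from the following $\NP$-complete problem~\cite{GJ}.

\begin{definition}[CUBIC INDEPENDENT SET Problem]
Given a $3$-regular graph $G=(V,E)$ and an integer $1\le K\le|V|$, decide whether $G$ has $K$ pairwise non-adjacent vertices.
\end{definition}

The idea is as follows. Each vertex becomes a task that has a job shortly before the first segment ends. If all these jobs are released on time, the suspension interval covers a release time of a \emph{guard} task, and a deadline miss needs that release. To move the suspension interval out of the way, $K$ vertex jobs must be postponed to the second segment. A task that has been postponed stays late. Each edge has a \emph{checkpoint}, by which the second segment finishes if both endpoints are late. The backlog at the checkpoints is set by \emph{filler} tasks with two jobs each, arranged as in the worst-case example of Liu and Layland~\cite{LL}.

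\begin{definition}[Core task set]\label{def:core}
Let $\lambda\ge100$ be an integer, let $z=|E|+2$, and name the edges $e_2,\ldots,e_{z-1}$. Let $q_2>\cdots>q_z$ be the $z-1$ smallest primes above $\lambda$. Put
\[
Q=q_2,\qquad L=q_zQ^9,\qquad H=L-Q^4,\qquad k_v=\prod_{h:\,v\in e_h}q_h\le Q^3.
\]
The checkpoints are
\[
t_1=L+K+1,\quad t_h=\ceiling{H+H/q_h}+2Q\ \ (1<h<z),\quad t_z=L+Q^9+1.
\]
The core consists of the following non-suspending tasks.
\begin{itemize}
\item The \emph{short} tasks have execution time $1$. They are a vertex task with period $T_v=\floor{H/k_v}$ for each $v\in V$, and the guard with period $Q^9$.
\item Let $s(t)=\sum\ceiling{t/T_i}$, summed over the short tasks. Let $\beta_1=\beta_z=0$ and $\beta_h=1$ for $1<h<z$, and put $\phi_h=t_h+\beta_h-s(t_h)$. The \emph{long} tasks are a filler with period $t_h$ and execution time $\phi_{h+1}-\phi_h$ for each $1\le h<z$, and the \emph{big} task with period $t_z$ and execution time $B=2\phi_1-\phi_z$.
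\end{itemize}
We write $\rho(t)=\sum\ceiling{t/T_i}C_i$, summed over the core.
\end{definition}

All numbers are polynomial in $|V|+\lambda$, and $Q>|V|+1\ge K+1$. There are fewer than $Q$ short tasks, each with period at least $Q^6$. Hence
\begin{equation}\label{eq:short}
\mbox{the short tasks release at most $Q+x/Q^5$ work in an interval of length $x$.}
\end{equation}
Put $p_1=H$ and $p_h=H+H/q_h$ for $2\le h\le z$. Then $0\le t_h-p_h\le2Q^4$ for all $h$. Since $p_{h+1}-p_h\ge H/Q^2$ and $H\ge100Q^9$, we have $t_{h+1}-t_h\ge Q^7$.

\begin{property}\label{prop:sizes}
All execution times are positive, and those of the fillers sum to at most $L/\lambda$. Moreover,
\[
t_z\le L+L/\lambda,\qquad L-2L/\lambda+Q\le B\le L,\qquad \rho(t_h)=t_h+\beta_h.
\]
\end{property}
\begin{proof}
The fillers have positive execution times by Eq.~\eqref{eq:short} and $t_{h+1}-t_h\ge Q^7$. Their sum is $\phi_z-\phi_1\le t_z-t_1\le Q^9$. From $K+1\le s(t_1)\le Q^6$ we get $L-Q^6\le\phi_1\le L$. The inequalities now follow from $Q^9+1\le L/\lambda$. Finally, $t_z<2t_1$, so in $\rho(t_h)$ the first jobs of the long tasks contribute $\phi_1$, their second jobs contribute $\phi_h-\phi_1$, and the short tasks contribute $s(t_h)$.
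\end{proof}

Release patterns of the core start at or after time $0$, and the jobs of each task are numbered from $0$. The \emph{nominal} release time of job $a$ of $\tau_i$ is $aT_i$. For a vertex task, the \emph{postponed} release time is the nominal one plus $L-k_vT_v$.

\begin{property}\label{prop:sep}
For every vertex $v$:
\begin{enumerate}
\item Job $k_v$ has its nominal release time in $[H-Q^3,H]$.
\item If $v\in e_h$, job $k_v+k_v/q_h$ has nominal release time at most $t_h-2Q$. It cannot be released by time $t_h$ unless job $k_v$ is released before $L-2Q$.
\item Apart from job $k_v$ at $t_1$, and job $k_v+k_v/q_h$ at $t_h$ for $v\in e_h$, the nominal and postponed release times of every job of $v$ are more than $Q^5$ away from every checkpoint.
\end{enumerate}
\end{property}
\begin{proof}
We have $aH/k_v-a\le aT_v\le aH/k_v$. This gives the first two statements, since $L-2Q+H/q_h-Q^3>t_h$. Jobs $a>2k_v$ are far beyond $t_z$. For $a\le2k_v$, both release times are within $2Q^4$ of $aH/k_v$. The equality $aH/k_v=p_h$ holds exactly in the listed cases. In all other cases the two numbers differ by at least $H/Q^4\ge100Q^5$.
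\end{proof}

The next two lemmas contain the combinatorial part of the reduction. In both, $W$ counts the work of the core.

\begin{lemma}\label{lem:yes}
If $G$ has an independent set of size $K$, the core has a release pattern in which the big task releases jobs at $0$ and $t_z$, and
\[
W[0,t)\ge\min\{L,t+Q\}\ \ (0<t\le L),\qquad W[L,t)\ge t-L\ \ (L\le t\le t_z).
\]
\end{lemma}
\begin{proof}
Let $X$ be the independent set. For $v\in X$, release the jobs $a\ge k_v$ at their postponed times. Release all other jobs at their nominal times.

By Property~\ref{prop:sep}, no job moves across $t_1$ or $t_z$, and $|X\cap e_h|\le1$ jobs move across any other $t_h$. Hence $W[0,t_1)=t_1$ and $W[0,t_h)\ge t_h$ for all $h$. The jobs in $[L,t_1)$ are one guard job and $K$ postponed jobs, all released at $L$. Therefore $W[0,L)=L$, and $W[0,t)\ge t$ for $L\le t\le t_1$.

For $0<t\le L$, the interval $[t,L)$ contains only short jobs. There are none if $t>H$. Otherwise $L-t\ge Q^4$, and Eq.~\eqref{eq:short} gives $W[t,L)\le L-t-Q$. This proves the first inequality.

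Let $t_{h-1}<t\le t_h$. Again $[t,t_h)$ contains only short jobs, and we claim $W[t,t_h)\le t_h-t$. If $t_h-t\ge2Q$, this follows from Eq.~\eqref{eq:short}. Otherwise, by Property~\ref{prop:sep}, the only possible release in $[t,t_h)$ is that of the guard at $t_z-1$, and the claim holds as well. Thus $W[0,t)\ge t$, which is the second inequality.
\end{proof}

\begin{lemma}\label{lem:no}
Suppose that a release pattern of the core and a time $g\in[L/2,t_1]$ satisfy
\[
W[0,g)\ge g-\tfrac14,\qquad W[g,t_h)\ge t_h-g-\tfrac14\quad(1\le h\le z).
\]
Then each core task $\tau_i$ releases $\ceiling{t_z/T_i}$ jobs before $t_z$. If also $g\le L+\frac12$, then $G$ has an independent set of size $K$.
\end{lemma}
\begin{proof}
The missing work $\rho(t_h)-W[0,t_h)$ is an integer and is at most $\beta_h+\frac12$. So it is at most $\beta_h$. Taking $h=z$ proves the first claim.

No long job is released in $[g,t_1)$. Indeed, a filler has two jobs before $t_z$, so its first job is released before $t_z-t_1<g$. The big task has a job before $g$, because the other tasks contribute at most $t_1-B\le2L/\lambda$ to $W[0,g)$. No second job of a long task is released before $t_1$.

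By Eq.~\eqref{eq:short}, $t_1-g-\frac14\le Q+(t_1-g)/Q^5$, so $t_1-g\le2Q$. Each short task therefore has at most one job in $[g,t_1)$. Let $X$ be the set of vertices that have one. If $g\le L+\frac12$, then $|X|+1\ge t_1-g-\frac14\ge K+\frac14$, so $|X|\ge K$.

For $v\in X$, the job in $[g,t_1)$ has number at most $k_v$, as $(k_v+1)T_v>t_1$. So job $k_v$ is not released before $g\ge L-2Q$. By Property~\ref{prop:sep}, a job of $v$ is missing at $t_h$ for every edge $e_h\ni v$. Since $\beta_h=1$, no edge has both endpoints in $X$.
\end{proof}

\subsection{Constrained-Deadline Task Systems}

\begin{definition}[Reduction to a constrained-deadline system]
Let $S=K+1$. The system ${\bf T}^{con}$ has RM priorities and the following tasks:
\begin{itemize}
\item all core tasks except the big task, with $D_i=\min\{T_i,\ceiling{L/2}\}$;
\item task $\tau_n$ with the array $(B-S,\,S,\,1)$, $D_n=t_z$ and $T_n=\lambda L$.
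\end{itemize}
\end{definition}
The utilization is at most $Q^{-5}+2/\lambda\le3/\lambda$. Short jobs finish within $Q$ time units, and $\rbf(L/2)<L/2$. So all higher-priority tasks are schedulable.

\begin{lemma}\label{lem:con}
In ${\bf T}^{con}$, $\WCRT_n>t_z$ if and only if $G$ has an independent set of size $K$.
\end{lemma}
\begin{proof}
Given an independent set, remove the big task from the pattern of Lemma~\ref{lem:yes} and restrict the pattern to the windows $[0,L-S)$ and $[L,t_z+1)$. With $W$ as in that lemma, the left side of Eq.~\eqref{eq:plan} for $0<t<L-S$ is $W[0,t)-S$. This exceeds $t$ because $S<Q$. In the second window the left side is at least $1+\min\{t,t_z\}-L>t-L$. We obtain a plan of length $t_z+1$.

Conversely, take a canonical plan of length greater than $t_z$, and put $g=g_2$. Since $B-S+\rbf(L)\le\rho(t_1)-S=L$, we have $\ell_1\le L$ and $g\le t_1$. Add a job of the big task at time $0$. The resulting core pattern has $W[0,g)=\ell_1+S=g$, and thus $g\ge B\ge L/2$. All checkpoints lie in the second window, so Eq.~\eqref{eq:plan} and integrality give $W[g,t_h)\ge t_h-g$.

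By Lemma~\ref{lem:no}, the guard releases $q_z+2$ jobs before $t_z$. Their release times are integers in $[0,(q_z+1)Q^9]$, so one of them is $L$. As $\ell_1\le L$, this job belongs to the second window. Hence $g\le L$, and Lemma~\ref{lem:no} gives the independent set.
\end{proof}

\subsection{Implicit-Deadline Task Systems}

\begin{definition}[Reduction to an implicit-deadline system]
Let $S=K+1$. The system ${\bf T}^{imp}$ has implicit deadlines, RM priorities and the following tasks:
\begin{itemize}
\item all core tasks, with the execution time of the big task reduced to $B'=B-S-1$;
\item task $\tau_n$ with the array $(1,\,S,\,1)$ and $T_n=\ceiling{3L/2}$.
\end{itemize}
\end{definition}
Here $B'\ge L-2L/\lambda$. Short jobs finish within $Q$ time units, and $\rbf(t_1)\le t_1$. So all higher-priority tasks are schedulable.

\begin{lemma}\label{lem:imp}
In ${\bf T}^{imp}$, $\WCRT_n\ge(2-2/\lambda)L$ if $G$ has an independent set of size $K$. Otherwise $\WCRT_n\le(1+3/\lambda)L$.
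\end{lemma}
\begin{proof}
Given an independent set, use the pattern of Lemma~\ref{lem:yes} with the windows $[0,L-S)$ and $[L,t_z+B')$. Up to $t_z$, Eq.~\eqref{eq:plan} is the same as in Lemma~\ref{lem:con}. Afterwards it holds because of the big job released at $t_z$. The length is $t_z+B'\ge(2-2/\lambda)L$.

Conversely, take a canonical plan of length greater than $(1+3/\lambda)L\ge t_z$. Since $1+\rbf(L)\le\rho(t_1)-S=L$, both windows have length at most $L$. If the first window contained no big job, then $\ell_1\le1+t_1-B\le2L/\lambda$, and the plan would be too short. So it contains exactly one. Counting big jobs with size $B$ again, we get $W[0,g_2)=\ell_1+S=g_2$. The rest of the proof of Lemma~\ref{lem:con} now applies and gives the independent set.
\end{proof}

\begin{theorem}\label{thm:strong}
Fix $m\ge2$ and $\epsilon>0$. The schedulability test problem is strongly $\coNP$-hard, and $\coNP$-complete under unary encoding, in each of the following cases:
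\begin{enumerate}
\item implicit deadlines;
\item constrained deadlines and utilization at most $\epsilon$;
\item implicit deadlines and utilization at most $\epsilon$, provided that $m\ge3$.
\end{enumerate}
This holds even if the priorities are RM and $\tau_1,\ldots,\tau_{n-1}$ are schedulable.
\end{theorem}
\begin{proof}
Membership is Lemma~\ref{lem:member}. Fix $\lambda\ge\max\{100,3/\epsilon\}$. The reductions take polynomial time and produce polynomially bounded numbers, so Lemmas~\ref{lem:con} and~\ref{lem:imp} prove the theorem for $m=2$.

For $m\ge3$, start from ${\bf T}^{con}$ and append $m-2$ unit segments, each preceded by a suspension interval $\lambda L$. Increase $D_n$ by $(m-2)(\lambda L+R(1))$, where $R(1)\le L$ is found by time demand analysis. Then set $T_n=D_n$, and $D_i=T_i$ for $i<n$. By Property~\ref{prop:pad}, the answer is unchanged, and the utilization is still at most $3/\lambda$. This proves the third case, which contains the other two.
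\end{proof}

\begin{corollary}
Deciding whether a feasible priority assignment exists is strongly $\coNP$-hard for constrained-deadline systems with utilization at most $\epsilon$, even if only one task suspends and it has one suspension interval.
\end{corollary}
\begin{proof}
In ${\bf T}^{con}$ we have $C_n^1>D_i$ for all $i<n$, so $\tau_n$ must have the lowest priority. The order of the other tasks does not affect $\WCRT_n$.
\end{proof}

The condition $m\ge3$ in the third case cannot be dropped unless $\mathcal P=\NP$.

\begin{theorem}\label{thm:dp}
For $m=2$, implicit deadlines, RM priorities and utilization at most $1/4$, schedulability can be decided in pseudo-polynomial time.
\end{theorem}
\begin{proof}
The higher-priority tasks are schedulable~\cite{LL}. As $T_i\le T_n$, we have $C_n^j+\rbf(t)\le(T_n+t)/4$, so every window has length at most $T_n/3$. If $S_n\le T_n/3$, the system is schedulable. Otherwise we enumerate the integers $\ell_1,\ell_2\le T_n/3$ with $\ell_1+S_n+\ell_2>D_n$ and test whether a plan with these window lengths exists.

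A task with $T_i\le S_n$ is best released periodically from the start of each window. Every other task has at most one job per window. Let $X$ be the set of those with a job in the first window. A task in $X$ is best released at $0$ and $\max\{g_2,T_i\}$, and each remaining task at $g_2$. Then Eq.~\eqref{eq:plan} amounts to a lower bound on $\sum_{i\in X}C_i$ and, for each integer $t>g_2$ in the second window, an upper bound on $\sum_{i\in X,\,T_i\ge t}C_i$. In order of decreasing period, these are bounds on prefix sums. The standard dynamic program over attainable subset sums decides whether they can all be met.
\end{proof}

\section{Computational Complexity under Binary Encoding}\label{sec:binary}

The notation of this section is independent of Section~\ref{sec:strong}. We reduce from the following $\Sigma_2^p$-complete problem~\cite{BKLPR,SU}, see also~\cite{EW}.

\begin{definition}[GENERALIZED SUBSET SUM Problem]
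Given positive integers $a_1,\ldots,a_p$, $b_1,\ldots,b_r$ and $\theta$, call an integer $x$ \emph{completable} if $x+\sum_ky_kb_k=\theta$ for some $y\in\{0,1\}^r$. Decide whether some subset sum of $a_1,\ldots,a_p$ is not completable.
\end{definition}

As in~\cite{chen-note}, the numbers $a_i$ become single jobs that are distributed over the segments. The numbers $b_k$ become tasks that give a segment one opportunity to finish for each $y$. Their periods grow geometrically, an idea that Ekberg and Yi~\cite{EY15} used to obtain hardness at low utilization.

We may assume $b_r>\theta$, by appending such a number. For an integer $\lambda\ge100$, put
\[
A=\sum_ia_i,\qquad M=\lambda\Bigl(1+A+\theta+\sum_kb_k\Bigr),\qquad P=M+1.
\]
Let $\gamma_0=1-1/M$, $\gamma_k=(P-b_k)\gamma_{k-1}$ and $\gamma=\gamma_r$. For $1\le k\le r+1$, let $o_k=\sum_{l<k}b_lP^{l-1}$, so that $o_k<P^{k-1}$. For $1\le k\le r$, let $c_k=b_k\gamma_{k-1}$ and $P_k=P^k$. Finally, let $c_0=1$, $P_0=M$, $o_0=\theta$, and
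\[
F(t)=t-\sum_{k=0}^rc_k\ceiling{(t-o_k)/P_k}.
\]

\begin{lemma}\label{lem:digits}
Let $0\le x\le A$ and $t\le xP^r+o_{r+1}$ be integers. If $t=xP^r+\sum_ky_kb_kP^{k-1}$ for some $y\in\{0,1\}^r$ with $x+\sum_ky_kb_k=\theta$, then $F(t)=x\gamma+\theta/M$. Otherwise $F(t)\le x\gamma+(\theta-1)/M$.
\end{lemma}
\begin{proof}
Let $F_k(t)=\gamma_0t-\sum_{l=1}^kc_l\ceiling{(t-o_l)/P^l}$. By induction, $F_k(t+P^k)=F_k(t)+\gamma_k$. Let $Y_k$ be the set of the sums $\sum_{l\le k}y_lb_lP^{l-1}$ with $y_l\in\{0,1\}$. We claim that, for integers $t\le o_{k+1}$, $F_k(t)=0$ if $t\in Y_k$, and $F_k(t)\le-\gamma_0$ otherwise.

This is clear for $k=0$. For $k\ge1$, it follows from the claim for $k-1$ in three cases:
\begin{itemize}
\item If $o_k-P^k<t\le o_k$, then $F_k(t)=F_{k-1}(t)$. This range contains $Y_{k-1}$.
\item If $o_k<t\le o_{k+1}$, then $F_k(t)=F_{k-1}(t)-b_k\gamma_{k-1}=F_{k-1}(t-b_kP^{k-1})$, and $t-b_kP^{k-1}\le o_k$. This range contains $Y_{k-1}+b_kP^{k-1}$.
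\item If $t\le o_k-P^k$, shifting $t$ into the first range by a multiple of $P^k$ gives $F_k(t)\le-\gamma_k\le-\gamma_0$.
\end{itemize}
Now
\[
F(t)=F_r(t-xP^r)+x\gamma+\frac{\theta-((\theta-t)\bmod M)}{M}.
\]
If $t-xP^r\notin Y_r$, we are done since $\gamma_0\ge1/M$. Otherwise $t\equiv x+\sum_ky_kb_k\pmod M$, because $P\equiv1\pmod M$. This sum and $\theta$ both lie in $[0,M)$, so they are congruent exactly when they are equal.
\end{proof}

Sporadic tasks have no offsets. We stretch the periods slightly, so that a synchronous release produces the offsets $o_k$ at a late time $L$.

\begin{definition}[Reduction under binary encoding]
Let $E=(A+1)P^r$, $L=2ME^2$, $u=\sum_{k=0}^rc_k/P_k$ and $w=(1-u)L+\theta/M$. The system ${\bf T}^{bin}$ has implicit deadlines, RM priorities and the following tasks:
\begin{itemize}
\item for $0\le k\le r$, a \emph{digit} task with execution time $c_k$ and period $\hat P_k=P_k(1+o_k/L)$;
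\item for $1\le i\le p$, an \emph{item} task with execution time $a_i\gamma$ and period $T_n$;
\item task $\tau_n$ with the array $(w,\,S,\,w)$, where $S=3\lambda L$, and $T_n=S+2L+AP^r+2o_r$.
\end{itemize}
\end{definition}
Multiplying all parameters by $L$ makes them integers of polynomial bit length. We work with the unscaled values. From $\gamma_k\le P^k$ we get $u\le(1+\sum_kb_k)/M\le1/\lambda$. Also $w\le L$ and $A\gamma\le L$. So the utilization is at most $2/\lambda$, and the higher-priority tasks are schedulable~\cite{LL}.

Let $\hat R(x)$ be the least $t>0$ with $w+x\gamma+\sum_kc_k\lceil t/\hat P_k\rceil\le t$.

\begin{lemma}\label{lem:rhat}
Let $0\le x\le A$ be an integer, and put $d(x)=\hat R(x)-L-xP^r$. If $x$ is completable, then $-1<d(x)\le o_r$. Otherwise $d(x)>2o_r+1$.
\end{lemma}
\begin{proof}
The number $L/P_k$ is an integer, and $(L/P_k)\hat P_k=L+o_k$. Hence the inequality defining $\hat R(x)$ holds at time $L+t$ if and only if
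\begin{equation}\label{eq:fhat}
\hat F(t):=t-\sum_{k=0}^rc_k\bigl\lceil(t-o_k)/\hat P_k\bigr\rceil\ \ge\ x\gamma+\theta/M.
\end{equation}
For $t\ge0$ we have $\hat F(t)\ge F(t)$, since $\hat P_k\ge P_k>o_k$. If $y$ completes $x$, then $y_r=0$. So Lemma~\ref{lem:digits} gives Eq.~\eqref{eq:fhat} at some $t\in[0,xP^r+o_r]$, and $d(x)\le o_r$.

Let $\zeta=E^2/L=1/(2M)$. For every real $t\le E$ we have $(t-o_k)/\hat P_k\ge(t-\zeta-o_k)/P_k$. This is immediate if $t\le o_k$, and otherwise follows from $(t-o_k)o_k/L\le\zeta$. Since $F$ increases on each interval $(j-1,j]$ with integer $j$,
\[
\hat F(t)\le F(t-\zeta)+\zeta\le F(\ceiling{t-\zeta})+\zeta.
\]
By Lemma~\ref{lem:digits}, Eq.~\eqref{eq:fhat} therefore fails for all $t\le xP^r-1$. If $x$ is not completable, it fails for all $t\le xP^r+o_{r+1}$. It remains to note that $o_{r+1}\ge o_r+P^{r-1}\ge2o_r+1$.
\end{proof}

\begin{theorem}\label{thm:pi2}
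For all fixed $m\ge2$ and $\epsilon>0$, the schedulability test problem is $\Pi_2^p$-complete, even with implicit deadlines, RM priorities and utilization at most $\epsilon$.
\end{theorem}
\begin{proof}
Membership is Lemma~\ref{lem:member}. Fix $\lambda\ge\max\{100,3/\epsilon\}$. Suppose that a subset sum $x$ of the $a_i$ is not completable. Release the items of this subset at the start of the first window and the other items at the start of the second. Release the digit tasks periodically from the start of each window, which is allowed as $\hat P_k\le S$. This gives a plan of length
\[
S+\hat R(x)+\hat R(A-x)=D_n+d(x)+d(A-x)-2o_r>D_n.
\]

Conversely, suppose that $\tau_n$ is unschedulable. By Lemma~\ref{lem:plan}, some plan of length greater than $D_n$ has at most one job of each item task. Let $x$ be the sum of the $a_i$ in its first window. Then $\ell_1\le\hat R(x)$ and $\ell_2\le\hat R(A-x)$, so $d(x)+d(A-x)>2o_r$. Hence one of the subset sums $x$ and $A-x$ is not completable. This settles $m=2$.

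For $m\ge3$, scale to integers. Let $\Gamma$ be the product of the higher-priority periods, and let $U$ be the utilization of these tasks. Then $C=(1-U)\Gamma$ is an integer. We have $R(C)=\Gamma$, because $\rbf(t)\ge Ut$ with equality at $\Gamma$. Append $m-2$ segments $C$, each preceded by a suspension interval $\lambda\Gamma$. Increase $D_n=T_n$ by $(m-2)(\lambda+1)\Gamma$ and leave the other tasks unchanged. By Property~\ref{prop:pad}, the answer is the same, and the utilization is at most $3/\lambda$.
\end{proof}

\begin{corollary}
Unless the polynomial hierarchy collapses, no polynomial-time algorithm constructs an MILP whose optimal value is $\WCRT_n$, even for $m=2$.
\end{corollary}
\begin{proof}
The optimal value can be compared with $D_n$ in polynomial time with an $\NP$ oracle, which would give $\Pi_2^p\subseteq\mathcal P^{\NP}$.
\end{proof}

\section{Response Time Analysis: How Small Can the Gap Be?}\label{sec:gap}

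An analysis has \emph{ratio} $\alpha$ if it returns a value in $[\WCRT_n,\ \alpha\WCRT_n]$ whenever $\WCRT_n\le T_n$. The upper bound in Property~\ref{prop:split}, known as the \emph{split} method~\cite{bletsas}, has ratio $m$ and takes pseudo-polynomial time on these inputs. For $m=2$, Lemma~\ref{lem:imp} already gives a matching gap. We now let the gap grow with $m$.

We add a \emph{heavy} task, each job of which makes one window very long. Its period is chosen so that the time between two of its jobs can be bridged only by passing all checkpoints of the core. Two \emph{pacing} tasks with nearly equal periods limit the length of a window without a heavy job. This forces a suspension before the first checkpoint, however many segments are available.

\begin{definition}[Reduction with a gap linear in $m$]
Let $m\ge3$, and take the core of Definition~\ref{def:core} with $\lambda\ge\max\{100,2m\}$. Put
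\[
\mu=12m,\quad \Lambda=\mu L,\quad Z=\lambda m(\Lambda+4),\quad M=3Z,\quad P=2ZM,\quad \delta=t_z+1-L.
\]
The system ${\bf T}^{gap}$ has implicit deadlines, RM priorities and the following tasks:
\begin{itemize}
\item two pacing tasks, with $(C_i,T_i)=(M\Lambda,\,P)$ and $(P-M\Lambda-1,\,P+M)$;
\item the core tasks, with execution times multiplied by $\mu$ and periods multiplied by $\mu P$;
\item the heavy task, with execution time $MZ$ and period $(2\Lambda+Z+4+\mu\delta)P$;
\item task $\tau_n$, with $C_n^j=1$ and $S_n^j=2P$ for all $j$, and $T_n=2mZP$.
\end{itemize}
\end{definition}
Since $\rho(t_1)=t_1$, the core tasks release less than $2Z+\mu t_1\le M$ work in any interval of length $2ZP$. The time left over by the pacing tasks is described by
\[
\sigma(t)=t-\ceiling{t/P}M\Lambda-\ceiling{t/(P+M)}(P-M\Lambda-1).
\]

\begin{property}\label{prop:pace}
For integers $1\le k\le2Z$ and $(k-1)P<t\le kP$,
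\begin{gather*}
\sigma(kP)\ge k,\qquad \sigma(k(P+M))\ge k+M(k-\Lambda),\\
\sigma(t)\le k+M\max\{0,k-1-\Lambda\}.
\end{gather*}
\end{property}
\begin{proof}
Note that $kM\le P$. At $kP$ both ceilings are at most $k$. At $k(P+M)$ they are $k+1$ and $k$. This gives the lower bounds. At $t$, the first ceiling is $k$. If $t>(k-1)(P+M)$, so is the second, and $\sigma(t)\le k$. Otherwise the second ceiling is $k-1$, and $\sigma(t)\le(k-1)(M+1)-M\Lambda$.
\end{proof}

\begin{lemma}\label{lem:windows}
All tasks of ${\bf T}^{gap}$ are schedulable, and every window of every plan has the following properties:
\begin{enumerate}
\item Its length is at most $(\Lambda+Z+2)P$.
\item If it is longer than $(\Lambda+2)P$, a heavy job is released in its first $(\Lambda+2)P$ time units.
\item An initial part of length $y$ without a heavy job contains at least $y/P-1$ core work.
\end{enumerate}
\end{lemma}
\begin{proof}
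At $t=(\Lambda+Z+1)(P+M)\le(\Lambda+Z+2)P$, we have $\sigma(t)\ge1+MZ+M$. This covers one segment, one heavy job and the core work. So $R(1)\le t$, which proves the first statement. The second follows in the same way from $\sigma((\Lambda+1)(P+M))\ge1+M$. For the third, let $k=\ceiling{y/P}-1$. By Eq.~\eqref{eq:plan}, the core work in the first $kP$ time units exceeds $\sigma(kP)-1\ge k-1$, and it is an integer.

The bound on $R(1)$ shows that the heavy task and $\tau_n$ are schedulable. Pacing jobs finish within $P$ time units. By $\sigma(kP)\ge k$, short core jobs finish within $\mu QP$ time units, and long ones within $\mu t_1P$.
\end{proof}

\begin{lemma}\label{lem:gapyes}
If $G$ has an independent set of size $K$, then $\WCRT_n\ge\ceiling{m/2}ZP$ in ${\bf T}^{gap}$.
\end{lemma}
\begin{proof}
Give the odd windows length $(\Lambda+Z)P$ and the even windows length $\Lambda P$. Release jobs as follows.
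\begin{itemize}
\item The pacing tasks are released periodically from the start of every window.
\item Window $2i+1$, $i\ge0$, has a heavy job at offset $i\delta\mu P$. This respects the period, since consecutive odd windows start $(2\Lambda+Z+4)P$ apart. Note that $i\delta\le L/2$, as $\delta\le2L/\lambda$.
\item For $i\ge1$, window $2i$ contains the part $[0,L)$ of the pattern of Lemma~\ref{lem:yes}, with time scaled by $\mu P$. Window $2i+1$, if it exists, begins with the part $[L,3L/2)$. Successive copies of the pattern are at least $ZP\ge\mu Pt_z$ apart, so the periods are respected.
\end{itemize}
Consider an offset $t>0$ in a window, and let $k=\ceiling{t/P}$. For Eq.~\eqref{eq:plan}, it suffices that the core and heavy jobs released in the window before this offset have total size at least $\sigma(t)$.

If no heavy job is among them, then $k\le\Lambda$, so $\sigma(t)\le k$. By Lemma~\ref{lem:yes}, including the big job at $t_z$, the core work is at least $t/P$. It is an integer, so it is at least $k$. If a heavy job is among them, then $k\le\Lambda+Z$ gives $\sigma(t)\le k+M(Z-1)\le MZ$. So this is a plan, and it has $\ceiling{m/2}$ odd windows.
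\end{proof}

\begin{lemma}\label{lem:gapno}
If $G$ has no independent set of size $K$, then $\WCRT_n\le(1+1/\lambda)ZP$ in ${\bf T}^{gap}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:windows}, a plan with at most one heavy job has length at most $ZP+m(\Lambda+4)P=(1+1/\lambda)ZP$. We show that two consecutive heavy jobs in a plan yield an independent set.

The two jobs lie in different windows by Lemma~\ref{lem:windows}. Move the origin to the start of the window that follows the first one. The first heavy job is then released no earlier than $-(\Lambda+Z+4)P$, so the second is released no earlier than $(\Lambda+\mu\delta)P$.

Now measure time in units of $\mu P$ and core work in units of $\mu$, and let $W$ count the core jobs released from time $0$ on. This is a release pattern of the unscaled core. The interval $[0,t_z+1)$ contains no heavy job and is covered by windows and suspension intervals. A suspension interval has length $2/\mu$. By Lemma~\ref{lem:windows}, the core work in an initial part of a window within $[0,t_z+1)$ falls short of its length by at most $1/\mu$. Since $3m/\mu=\frac14$, every window start $g\ge0$ satisfies
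\begin{equation}\label{eq:cover}
W[g,t)\ge t-g-\tfrac14\qquad(g\le t\le t_z+1).
\end{equation}

In particular, $W[0,t_z+\frac13)>t_z$. By Property~\ref{prop:sep}, only the big task has a nominal release at $t_z$, so $\rho(t_z+\frac13)=t_z+B$. Hence the big task releases two jobs before $t_z+\frac13$, and the first of them before $\frac13$. By Lemma~\ref{lem:windows}, the window of this job has length at most $L+2/\mu$. So the next window starts at a time $g\le\frac13+L+4/\mu\le L+\frac12$. Moreover,
\[
t_z=\rho(t_z)\ge W[0,g)+W[g,t_z)\ge B+t_z-g-\tfrac14,
\]
so $g\ge L/2$. By Eq.~\eqref{eq:cover}, applied at $0$ and at $g$, Lemma~\ref{lem:no} gives an independent set of size $K$.
\end{proof}

\begin{theorem}\label{thm:gap}
Fix $m\ge2$ and $\alpha<\max\{2,\ceiling{m/2}\}$. Unless $\mathcal P=\NP$, no pseudo-polynomial-time response time analysis has ratio $\alpha$, even for schedulable implicit-deadline systems with RM priorities.
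\end{theorem}
\begin{proof}
For $m=2$, use ${\bf T}^{imp}$ with $D_n=T_n$ raised to $3L$. This system is schedulable, as $\WCRT_n\le2L+S$. For $m\ge3$, use ${\bf T}^{gap}$. If $\lambda$ is a sufficiently large constant, the two bounds of Lemma~\ref{lem:imp}, or those of Lemmas~\ref{lem:gapyes} and~\ref{lem:gapno}, differ by a factor greater than $\alpha$. All parameters are polynomial in $|V|$, so such an analysis would solve CUBIC INDEPENDENT SET in polynomial time.
\end{proof}

\section{Conclusions and Discussions}

One suspension interval in the lowest-priority task makes the FP schedulability test as hard as any number of them. The problem is $\coNP$-complete under unary encoding and $\Pi_2^p$-complete under binary encoding. The gap of order $m$ that Chen~\cite{chen-note} found for one MILP formulation also occurs in every pseudo-polynomial-time analysis, unless $\mathcal P=\NP$.

Under this assumption, the best ratio in pseudo-polynomial time is exactly $2$ for $m=2$. For $m\ge3$ we have shown only that it lies between $\ceiling{m/2}$ and $m$, and its exact value remains open.

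\end{document}
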